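# Fell, bounded-trace and continuous-trace groupoid C\*-algebras with arbitrary isotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clark proved that the C\*-algebra of a principal groupoid is a Fell algebra if and only if the groupoid is Cartan. We characterise the Fell, bounded-trace and continuous-trace properties of $C^*(G)$ with no hypothesis on the isotropy groups: they need not be abelian, compact, amenable or continuously varying. For abelian isotropy the criteria are purely topological.

## 1. Previous and new results

Throughout, $G$ is a second countable, locally compact, Hausdorff groupoid with a Haar system $\{\lambda^x\}$, and $C^*(G)$ is its full C\*-algebra. We write $G_x=s^{-1}(x)$, and $\lambda_x$ for the image of $\lambda^x$ under inversion. The orbit of $x$ is $[x]$, its isotropy group is $G(x)$, and $I=\bigcup_xG(x)$. For $K\subset G$ put $K\cdot y=r(K\cap G_y)$.

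Fix a free ultrafilter $\omega$ on $\mathbb N$. Unless stated otherwise, limits in $n$ and the phrase "almost all $n$" refer to $\omega$.

### 1.1 The best previous results

For principal $G$, the source paper [C1] shows that $C^*(G)$ is GCR, CCR or Fell exactly when, respectively, $G^0/G$ is $T_0$, $G^0/G$ is $T_1$, or $G$ is Cartan. Here *Cartan* means that every unit has a neighbourhood $U$ with $G|_U$ relatively compact.

The GCR and CCR theorems were extended to amenable isotropy by Clark [C2] and to arbitrary isotropy by van Wyk [vW]. For the finer properties, the best results I know are these.

* For principal $G$, bounded trace is equivalent to integrability (Clark–an Huef [CH1]). Multiplicities in the spectrum are described by $k$-times convergence (Hazlewood–an Huef [HH]).
* If the isotropy is **abelian and continuously varying**, then $C^*(G)$ is Fell if and only if $G/I$ is Cartan, and has bounded trace if and only if $G/I$ is integrable (Clark–an Huef [CH2], who also treat twists over principal groupoids).
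* For **compact group actions and locally proper actions**, Archbold–an Huef [AH2] compute upper multiplicities by branching rules, under hypotheses on orbit types.
* Continuous trace is characterised for **abelian** isotropy by Muhly–Renault–Williams [MRW2], and for several classes of group actions, including actions of compact and discrete groups, by Echterhoff [E].

This account is from memory, and the claims of novelty below are relative to it.

### 1.2 Two invariants

For compact $K\subset G$, call $F\subset G^0$ *$K$-separated* if no element of $K$ joins two distinct points of $F$. Define
$$\kappa(x)=\min_{U,K}\ \sup\{|F| : F\subset U\text{ is $K$-separated and lies in one orbit}\}\in\{1,2,\dots,\infty\},$$
where $U$ runs over neighbourhoods of $x$ and $K$ over compact subsets of $G$. This is a version of the $k$-times convergence of Archbold–Deicke [AD] and Archbold–an Huef [AH1].

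Thus $\kappa\equiv1$ if and only if every unit has a neighbourhood $U$ such that
$$G|_U\subset K I\quad\text{for some compact }K\subset G.$$
We then call $G$ **Cartan modulo isotropy**. For principal $G$ this is Clark's condition. We call $G$ **proper modulo isotropy** if such a $K$ exists for every compact $U\subset G^0$.

The second invariant depends only on the topological group bundle $I$. Let $x_n\to x$, and let $\sigma_n$ be an irreducible unitary representation of $G(x_n)$. The groups $G(x_n)$ converge to a closed subgroup $H\le G(x)$, and the $\sigma_n$ have a limit $\sigma$, which is a possibly zero unitary representation of $H$ (see §3.1). Call $(H,\sigma)$ a *limit pair at $x$*. For $\rho\in\widehat{G(x)}$ put
$$b(x,\rho)=\sup\big\{[\operatorname{Ind}_H^{G(x)}\sigma:\rho] : (H,\sigma)\text{ a limit pair at }x\big\}.$$
Here $[\theta:\rho]=\dim\operatorname{Hom}(\rho,\theta)\in\{0,1,\dots,\infty\}$. Constant sequences show that $b\ge1$.

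### 1.3 What is new

Write $\operatorname{Ind}_x=\operatorname{Ind}_{G(x)}^G$, and let $M$ denote upper multiplicity (see §2).

**Theorem A.** *For every $G$:*

1. *$C^*(G)$ is a Fell algebra if and only if $G$ is Cartan modulo isotropy and $b\equiv1$.*
2. *$C^*(G)$ has bounded trace if and only if $\kappa$ and $b$ are finite everywhere. In that case*
$$b(x,\rho)\le M(\operatorname{Ind}_x\rho)\le\kappa(x)\,b(x,\rho),\qquad \kappa(x)\le M(\operatorname{Ind}_x1).$$

**Theorem B.** *For every $G$, the algebra $C^*(G)$ has continuous trace if and only if $G$ is proper modulo isotropy, $x\mapsto G(x)$ is continuous, and $C^*(I)$ has continuous trace.*

As in the CCR and GCR theorems, a representation-theoretic condition on the isotropy is unavoidable, because $G$ may be a group. In the main cases it can be made explicit.

**Theorem C.**

1. *Suppose the isotropy groups are abelian, with no continuity assumed. Then $C^*(G)$ is Fell if and only if $G$ is Cartan modulo isotropy. It has bounded trace if and only if $\kappa$ is finite everywhere, and then $M(\operatorname{Ind}_x1)=\kappa(x)$.*
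2. *Suppose $x\mapsto G(x)$ is continuous. Then $C^*(G)$ is Fell if and only if $\kappa\equiv1$ and $C^*(I)$ is Fell. It has bounded trace if and only if $\kappa$ is finite everywhere and $C^*(I)$ has bounded trace.*
3. *Suppose $G$ is Cartan, for example proper. Let $\mathcal L_x$ be the set of subgroups of $G(x)$ that are limits of isotropy groups. Then*
$$M(\operatorname{Ind}_x\rho)=\max\{[\rho|_H:\tau]:H\in\mathcal L_x,\ \tau\in\widehat H\}.$$
*In particular, $C^*(G)$ is Fell if and only if all these restrictions $\rho|_H$ are multiplicity free.*
4. *Suppose $G$ is étale, with counting measures. Then $C^*(G)$ is Fell if and only if $\kappa\equiv1$, the dimensions of the irreducible representations of $G(y)$ are locally bounded in $y$, and $\dim\operatorname{Hom}_H(\rho|_H,\sigma)\le1$ for all $x$, all $\rho\in\widehat{G(x)}$ and all limit pairs $(H,\sigma)$ at $x$.*

Part 1 removes the continuity hypothesis from the Clark–an Huef theorem, part 2 removes commutativity, and Theorem A removes both. Theorem B removes commutativity from the Muhly–Renault–Williams theorem. The main tool is Theorem 5.1, which computes limits of induced representations.

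## 2. Multiplicity and ultraproducts

Let $A$ be a separable C\*-algebra. It is *Fell* if for each $\pi\in\widehat A$ there is $a\ge0$ such that $\tau(a)$ is a rank-one projection for all $\tau$ near $\pi$. It has *bounded trace* if the positive elements with $\sup_{\tau\in\widehat A}\operatorname{Tr}\tau(a)<\infty$ span a dense subspace. It has continuous trace if and only if it is Fell and $\widehat A$ is Hausdorff [D, §4.5].

Put
$$\operatorname{rk}(a)=\sup_{\tau\in\widehat A}\operatorname{rank}\tau(a),\qquad M(\pi)=\min\{\operatorname{rk}(a):\pi(a)\ne0\}.$$
This is the rank description of Archbold's upper multiplicity (see [ASS]). We use only the displayed definition.

Representations $\pi_n$ of $A$ define a representation $\pi_\omega(a)=(\pi_n(a))_\omega$ on the ultraproduct of their Hilbert spaces. It satisfies
$$\|\pi_\omega(a)\|=\lim\|\pi_n(a)\|,\qquad \operatorname{rank}\pi_\omega(a)\le\sup_n\operatorname{rank}\pi_n(a).$$
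Write $\lim\pi_n$ for the restriction of $\pi_\omega$ to its essential subspace.

The next lemma recasts known multiplicity theory in this language. The proof of (c) uses the excision idea of Akemann, Anderson and Pedersen.

**Lemma 2.1.**

(a) *$A$ is Fell if and only if $M\equiv1$.*

(b) *$A$ has bounded trace if and only if the ideal $J=\{a:\operatorname{rk}(a)<\infty\}$ is dense, if and only if $M$ is finite everywhere.*

(c) *$M(\pi)=\sup[\lim\pi_n:\pi]$, the supremum being over all sequences of irreducible representations.*

(d) *$A$ has continuous trace if and only if every such $\lim\pi_n$ is irreducible or zero.*

*Proof.* (a) Suppose $\operatorname{rk}(a)=1$ and $\pi(a)\ne0$. We may assume $a\ge0$. Let $g\geq 0$ be continuous, with $g(0)=0$ and $g=1$ on $[\|\pi(a)\|/2,\infty)$. By lower semicontinuity of $\tau\mapsto\|\tau(a)\|$, the element $g(a)$ is a rank-one projection near $\pi$.

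Conversely, suppose $a$ has rank one on an open set containing $\pi$. Choose $j$ in the corresponding ideal with $\pi(ja)\neq0$. Then $\operatorname{rk}(ja)=1$.

(b) Positive elements of $J$ have bounded trace. If $a\ge0$ has bounded trace, then $(a-\varepsilon)_+\in J$ for all $\varepsilon>0$. This gives the first equivalence. An ideal is dense exactly when no irreducible representation annihilates it, which gives the second.

(c) If $\pi(a)\ne0$, then $[\lim\pi_n:\pi]\le\operatorname{rank}\pi_\omega(a)\le\operatorname{rk}(a)$. So the supremum is at most $M(\pi)$.

For the converse, let $\phi$ be the pure state of a unit vector $\xi$ for $\pi$, and let $L=\{z:\phi(z^*z)=0\}$. Then $\ker\phi=L+L^*$ [D, §2.9]. Choose a strictly positive contraction $d$ of $L\cap L^*$. By Kadison transitivity choose a positive contraction $e\in A$ with $\pi(e)\xi=\xi$. Put $a=e(1-d)e$, so that $\pi(a)\xi=\xi$.

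Suppose a unit vector $\eta$ for a representation $\theta$ satisfies $\theta(a)\eta=\eta$. Then $\theta(e)\eta=\eta$ and $\theta(d)\eta=0$. Hence $\theta(L)\eta=0$, and the vector state of $\eta$ is $\phi$. So some intertwiner sends $\xi$ to $\eta$. It follows that
$$[\theta:\pi]\ge\dim\ker(1-\theta(a)).$$

Let $k\le M(\pi)$ be an integer. Since $\pi((a-1+1/n)_+)\ne0$, there is an irreducible $\pi_n$ for which the spectral subspace of $\pi_n(a)$ for $(1-1/n,1]$ has dimension at least $k$. Then $\dim\ker(1-\pi_\omega(a))\ge k$, so $[\lim\pi_n:\pi]\ge k$.

(d) By (a) and (c), either condition implies that $A$ is Fell, so assume this. By (b), $\pi_\omega(A)$ consists of compact operators. Hence $\lim\pi_n$ is a direct sum of irreducibles, each occurring once by (c).

An irreducible $\pi$ occurs exactly when it factors through $\pi_\omega(A)$, that is, when $\|\pi(a)\|\le\lim\|\pi_n(a)\|$ for all $a$. This says that $\pi_n\to\pi$ in $\widehat A$. As $\widehat A$ is second countable, it is Hausdorff exactly when all such limits are unique. ∎

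## 3. Subgroups and induced representations

### 3.1 Limits of subgroups and of their representations

Let $\Sigma$ be the space of closed subgroups of the isotropy groups, with the Fell topology on closed subsets of $G$. The space $\Sigma\cup\{\emptyset\}$ is compact metrizable, and the base-point map $p:\Sigma\to G^0$ is continuous and proper. If $H_n\to H$, then $H$ is the set of limits of the convergent sequences $h_n\in H_n$.

The group bundle $\mathcal S=\{(H,h):h\in H\}\subset\Sigma\times G$ has a Haar system $\{\beta^H\}$ (Renault [R, §1], following Glimm and Fell). The modular function $(H,h)\mapsto\Delta_H(h)$ is continuous, because
$$\int F(H,kh)\,d\beta^H(k)=\Delta_H(h)^{-1}\int F(H,k)\,d\beta^H(k)\qquad(F\in C_c(\mathcal S)).$$

Put $d\nu_H=\Delta_H^{-1/2}d\beta^H$. Since $p$ is proper, each $f\in C_c(G)$ defines an element of $C_c(\mathcal S)$. Hence $H\mapsto\int_Hf\,d\nu_H$ is continuous and compactly supported. For a unitary representation $\sigma$ of $H$ write
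$$\sigma(f)=\int_Hf(h)\sigma(h)\,d\nu_H(h).$$
This is the integrated form appropriate to the groupoid involution $f^*(h)=\overline{f(h^{-1})}$.

Now let $H_n\to H$ in $\Sigma$, and let $\sigma_n$ be a unitary representation of $H_n$ on $V_n$. The map $F\mapsto(\sigma_n(F(H_n,\cdot)))_\omega$ is a \*-representation of $C_c(\mathcal S)$ on the ultraproduct $V_\omega$. The image of $F$ has norm at most $\int_H|F(H,\cdot)|\,d\nu_H$, so the map descends to an $L^1$-bounded \*-representation of $C_c(H)$. On its essential subspace $V$, this is the integrated form of a unitary representation $\sigma$ of $H$.

We define $\lim(H_n,\sigma_n)=(H,\sigma)$. Thus
$$(\sigma_n(f))_\omega=\sigma(f)\oplus0\quad\text{on }V\oplus V^\perp\qquad(f\in C_c(G)).\tag{1}$$
In particular, a limit of trivial one-dimensional representations is trivial and one-dimensional.

We also have
$$\sigma(h)v=(\sigma_n(h_n)v_n)_\omega\qquad\text{if }v=(v_n)_\omega\in V,\quad h_n\in H_n,\quad h_n\to h.\tag{2}$$
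It suffices to check this on the range of each $\sigma(f)$. We have $\sigma_n(h_n)\sigma_n(f)=\sigma_n(f_n)$, where $f_n=\Delta_{H_n}(h_n)^{1/2}f(h_n^{-1}\,\cdot)$. Let $f'\in C_c(G)$ extend the function $\Delta_H(h)^{1/2}f(h^{-1}\,\cdot)$ on $H$. For almost all $n$, the functions $f_n-f'|_{H_n}$ are supported in one compact set. They tend to zero uniformly, as one sees by taking the limit of points where their moduli are maximal. So $\|\sigma_n(f_n)-\sigma_n(f')\|\to0$, which proves (2).

### 3.2 Induction

For $H\in\Sigma$ and a unitary representation $\sigma$ of $H$ on $V$, the representation $\operatorname{Ind}_H^G\sigma$ acts on the Hausdorff completion of $C_c(G)\odot V$, with
$$\langle\varphi\otimes v,\psi\otimes w\rangle=\langle\sigma(\psi^**\varphi)v,w\rangle,\qquad f\cdot(\varphi\otimes v)=(f*\varphi)\otimes v.\tag{3}$$
It is nondegenerate. We use two published facts.

**(F1)** [IW] If $H\le G(x)$, then $\operatorname{Ind}_H^G\sigma\cong\operatorname{Ind}_x\operatorname{Ind}_H^{G(x)}\sigma$. If $\rho$ is irreducible, so is $\operatorname{Ind}_x\rho$.

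**(F2)** Suppose all orbits are closed. Every irreducible representation of $C^*(G)$ factors through some $C^*(G|_{[x]})$ [C1, §3], and $\operatorname{Ind}_x$ is implemented by a Morita equivalence of this quotient with $C^*(G(x))$ [MRW1]. Consequently every irreducible representation has the form $\operatorname{Ind}_x\rho$, and $[\operatorname{Ind}_x\theta:\operatorname{Ind}_x\rho]=[\theta:\rho]$. Representations induced from different orbits are disjoint, since the associated representations of $C_0(G^0)$ have disjoint supports.

We also need the usual function model of $\pi=\operatorname{Ind}_y\sigma$ when $V$ is separable. Put $H=G(y)$. For a Borel function $e\ge0$ on $G_y$, write $e^\flat(\gamma)=\int_He(\gamma h)\,d\beta^H(h)$. Since $H$ acts properly on $G_y$, there is a continuous $q\ge0$ with $q^\flat=1$. Consider the Hilbert space of Borel functions $\xi:G_y\to V$, modulo null functions, with
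$$\xi(\gamma h)=\Delta_H(h)^{1/2}\sigma(h)^{-1}\xi(\gamma),\qquad\|\xi\|^2=\int q(\gamma)\|\xi(\gamma)\|^2\,d\lambda_y(\gamma)<\infty.$$
Fubini's theorem and the substitution $\gamma\mapsto\gamma h^{-1}$ give
$$\int e(\gamma)\|\xi(\gamma)\|^2\,d\lambda_y(\gamma)=\int q(\gamma)e^\flat(\gamma)\|\xi(\gamma)\|^2\,d\lambda_y(\gamma).\tag{4}$$

For $\varphi\in C_c(G)$ and $v\in V$, put $(T_\varphi v)(\gamma)=\int_H\varphi(\gamma h)\sigma(h)v\,d\nu_H(h)$. The same substitution gives
$$T_\varphi^*\xi=\int\overline{\varphi}\,\xi\,d\lambda_y,\qquad T_\psi^*T_\varphi=\sigma(\psi^**\varphi).\tag{5}$$
By the first formula, the ranges of the $T_\varphi$ span a dense subspace. By the second, $\varphi\otimes v\mapsto T_\varphi v$ identifies the space in (3) with the function space. In this model,
$$(\pi(f)\xi)(\gamma)=\int f(\gamma\alpha^{-1})\xi(\alpha)\,d\lambda_y(\alpha).\tag{6}$$
If $\varphi$ is supported in a compact set $D$, then (5) gives a bound independent of $y$ and $\sigma$:
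$$\|T_\varphi\|^2\le C_D\|\varphi\|_\infty^2,\qquad C_D=\sup_u\lambda_u(D)\cdot\sup_{H'\in\Sigma}\nu_{H'}(D^{-1}D)<\infty.\tag{7}$$

For Borel $E\subset G^0$, let $P(E)$ be multiplication by $1_E\circ r$. If $\gamma_0$ is an arrow from $x$ to $y$, right translation by $\gamma_0$, suitably normalised, is a unitary equivalence from $\operatorname{Ind}_x\sigma$ to $\operatorname{Ind}_y\big(\sigma(\gamma_0^{-1}\,\cdot\,\gamma_0)\big)$. It preserves the projections $P(E)$.

## 4. The geometry of $\kappa$

We use the following lifting property. If $y_n\to s(\gamma)$, there are $\gamma_n\in G_{y_n}$ with $\gamma_n\to\gamma$. Indeed, $s$ is open, so $\operatorname{dist}(\gamma,G_{y_n})\to0$ for any compatible metric.

Let $(O_n)$ be a sequence of orbits. A *thread* is a sequence $y_n\in O_n$ that has a limit in $G^0$. Two threads $(y_n)$ and $(z_n)$ are *equivalent* if some compact subset of $G$ contains an arrow from $y_n$ to $z_n$ for almost all $n$. We call the equivalence classes *clusters*.

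Equivalent threads have limits in the same orbit, and we say that their cluster *lies over* that orbit. By the lifting property, a cluster over $[x]$ contains a thread with limit $x$.

**Lemma 4.1.**

(a) *$\kappa(x)$ is the supremum, over sequences of orbits, of the number of clusters over $[x]$.*

(b) *If $\kappa(x)<\infty$ and $G(x_n)\to H\le G(x)$, then $G(x)/H$ is compact.*

*Suppose now that $\kappa$ is finite everywhere.*

(c) *All orbits are closed.*

(d) *Choose a thread $(y_n^c)$ in each cluster $c$ of $(O_n)$. For each compact $C\subset G^0$ there are finitely many clusters $c_i$ and a compact $K\subset G$ such that $C\cap O_n\subset\bigcup_iK\cdot y_n^{c_i}$ for almost all $n$.*

*Proof.* (a) Take $k$ inequivalent threads with limit $x$, and any $U$ and $K$. For almost all $n$, their $n$th terms are distinct and form a $K$-separated subset of $U$. So $k\le\kappa(x)$.

Conversely, let $k\le\kappa(x)$ be an integer. Take a decreasing neighbourhood base $(U_n)$ at $x$, and increasing compact sets $K_n$ whose interiors cover $G$. Choose a $K_n$-separated $k$-element subset of $U_n$ lying in one orbit $O_n$. Enumerating these sets gives $k$ inequivalent threads with limit $x$.

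(b) Let $U$ and $K$ realise $k=\kappa(x)$. We may assume that $K=K^{-1}$ and $U\subset K$. Put $K_x=K\cap G(x)$.

Given $g_0,\dots,g_k\in G(x)$, choose $g_{i,n}\in G_{x_n}$ with $g_{i,n}\to g_i$. For almost all $n$, the $k+1$ points $r(g_{i,n})$ lie in $U\cap[x_n]$. So there are fixed indices $i\neq j$ and elements $t_n\in K$ with $g_{j,n}^{-1}t_ng_{i,n}\in G(x_n)$ for almost all $n$. Passing to the limit gives $g_j\in K_xg_iH$.

Hence a family in $G(x)$ with no relation $g_j\in K_xg_iH$ for $i\ne j$ has at most $k$ members. For a maximal such family, $G(x)=\bigcup_iK_xg_iH$.

(c) Let $x$ lie in the closure of an orbit $O$, and let $U$ and $K=K^{-1}$ realise $\kappa(x)$. A maximal $K$-separated subset $F$ of $U\cap O$ is finite. Then $U\cap O\subset F\cup K\cdot F$, which is a compact subset of $O$. Hence $x\in O$.

(d) Covering $C$ by finitely many neighbourhoods gives an integer $N$ and a symmetric compact set $K'\supset C$ such that $K'$-separated subsets of $C\cap O_n$ have at most $N$ points. Choose a maximal such subset for each $n$.

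For almost all $n$ it has the same number of points $z_n^1,\dots,z_n^l$, and $C\cap O_n\subset\bigcup_iK'\cdot z_n^i$. Extended arbitrarily to the remaining $n$, each $(z_n^i)$ is a thread. So there are clusters $c_i$ and a compact $K''$ with $z^i_n\in K''\cdot y_n^{c_i}$ for almost all $n$. Take $K=K'K''$. ∎

## 5. Limits of induced representations

Let $\pi_n=\operatorname{Ind}_{x_n}\sigma_n$, with $\sigma_n$ irreducible. For each cluster $c$ of $([x_n])$, choose a thread $(y_n^c)$ in $c$. Transport $\sigma_n$ along an arrow to a representation $\sigma_n^c$ of $G(y_n^c)$, and put
$$(H^c,\sigma^c)=\lim\,(G(y_n^c),\sigma_n^c).$$
The following result is in the spirit of the profile decompositions of concentration-compactness theory.

**Theorem 5.1.** *The representation $\bigoplus_c\operatorname{Ind}_{H^c}^G\sigma^c$ is contained in $\lim\pi_n$. If $\kappa$ is finite everywhere, then*
$$\lim\pi_n\cong\bigoplus_c\operatorname{Ind}_{H^c}^G\sigma^c.$$

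*Proof.* **Step 1: embedding each summand.** Fix $c$, and realise $\pi_n$ in the function model at $y_n^c$. Let $T_\varphi^{c,n}$ be the operators of §3.2. By (7) they define a bounded operator $T_\varphi^c=(T_\varphi^{c,n})_\omega$. By (1) and (5),
$$(T_\psi^c)^*T_\varphi^c=\sigma^c(\psi^**\varphi)\oplus0.$$
Therefore $W_c(\varphi\otimes v)=T_\varphi^cv$ defines an isometry on the space of $\operatorname{Ind}_{H^c}^G\sigma^c$. It is an intertwiner, because $\pi_\omega(f)T_\varphi^c=T_{f*\varphi}^c$. Its range lies in the essential subspace of $\pi_\omega$, because induced representations are nondegenerate.

The displayed formula also shows that $T_\varphi^c$ vanishes on the orthogonal complement of the space of $\sigma^c$. So the range of $W_c$ contains the entire range of each $T_\varphi^c$.

**Step 2: orthogonality.** The range of $T_\varphi^{c,n}$ lies in that of $P(\operatorname{supp}\varphi\cdot y_n^c)$. If $c\neq c'$, the sets $\operatorname{supp}\varphi\cdot y_n^c$ and $\operatorname{supp}\psi\cdot y_n^{c'}$ are disjoint for almost all $n$. Otherwise the compact set $(\operatorname{supp}\psi)^{-1}\operatorname{supp}\varphi$ would make the two threads equivalent. So the $W_c$ have orthogonal ranges. This proves the first assertion.

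**Step 3: exhaustion.** Assume that $\kappa$ is finite everywhere. Let $\xi=(\xi_n)_\omega$ be orthogonal to the range of every $W_c$. By Step 1,
$$\|(T_\varphi^{c,n})^*\xi_n\|\to0\qquad\text{for all }c\text{ and all }\varphi\in C_c(G).\tag{8}$$
Fix $f\in C_c(G)$ and put $\zeta_n=\pi_n(f)\xi_n$. It suffices to prove $\|\zeta_n\|\to0$, since then $\xi$ is orthogonal to the essential subspace.

By (6), $\zeta_n=P\big(r(\operatorname{supp}f)\cap[x_n]\big)\zeta_n$. By Lemma 4.1(d), it is therefore enough to show
$$\|P(K\cdot y_n)\zeta_n\|\to0$$
for each compact $K\subset G$ and each chosen thread $y_n=y_n^c$. We work in the function model at $y_n$.

Let $L$ be a compact neighbourhood in $G$ of $\lim y_n$, and put $D=KL$. By continuity of the Haar system $\beta$, there is $\delta>0$ with $\beta^{G(y_n)}(L)\ge\delta$ for almost all $n$.

If $\gamma\in G_{y_n}$ and $r(\gamma)\in K\cdot y_n$, then $\gamma=th$ with $t\in K$ and $h\in G(y_n)$. Hence $1_D^\flat(\gamma)=1_D^\flat(t)\ge\delta$. Now (4) gives
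$$\|P(K\cdot y_n)\zeta_n\|^2\le\delta^{-1}\int_D\|\zeta_n(\gamma)\|^2\,d\lambda_{y_n}(\gamma).\tag{9}$$

The function $(\gamma,\alpha)\mapsto\overline{f(\gamma\alpha^{-1})}$ is continuous and compactly supported on the closed subset $\{s(\gamma)=s(\alpha)\}$ of $D\times G$. Extend it to $\Phi\in C_c(D\times G)$. By (5) and (6),
$$\zeta_n(\gamma)=\big(T^{c,n}_{\Phi(\gamma,\cdot)}\big)^*\xi_n\qquad(\gamma\in D\cap G_{y_n}).$$
The functions $\Phi(\gamma,\cdot)$, for $\gamma\in D$, are supported in one compact set and form a compact set in the supremum norm. Apply (8) to a finite $\varepsilon$-net of this set, and use (7) to control the error. This yields
$$\sup_{\gamma\in D\cap G_{y_n}}\|\zeta_n(\gamma)\|\to0.$$
Since $\sup_u\lambda_u(D)<\infty$, the right side of (9) tends to zero. ∎

**Corollary 5.2.** *Suppose $\kappa$ is finite everywhere. Represent each cluster over $[x]$ by a thread with limit $x$. Then, for $\rho\in\widehat{G(x)}$,*
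$$[\lim\pi_n:\operatorname{Ind}_x\rho]=\sum_{c\text{ over }[x]}[\operatorname{Ind}_{H^c}^{G(x)}\sigma^c:\rho].\tag{10}$$
*Consequently*
$$b(x,\rho)\le M(\operatorname{Ind}_x\rho)\le\kappa(x)\,b(x,\rho).\tag{11}$$

*Proof.* Orbits are closed by Lemma 4.1(c), so (10) follows from Theorem 5.1, (F1) and (F2).

By (F2) and Lemma 2.1(c), $M(\operatorname{Ind}_x\rho)$ is the supremum of (10) over all sequences $(x_n,\sigma_n)$. The sum has at most $\kappa(x)$ terms, each at most $b(x,\rho)$. This gives the upper bound. Every limit pair at $x$ occurs in some such sum, since its defining sequence $(x_n)$ can be chosen to represent its own cluster. This gives the lower bound. ∎

## 6. Bounded trace forces unimodularity

To detect $\kappa$ in (10), we need invariant measures on the spaces $G(x)/H^c$. The next lemma supplies them. Related statements are known, for instance for the trace class groups of Deitmar and van Dijk, and I claim no novelty for it.

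**Lemma 6.1.** *If $\Gamma$ is a second countable locally compact group and $C^*(\Gamma)$ has bounded trace, then $\Gamma$ is unimodular.*

*Proof.* The group is CCR by Lemma 2.1(b), hence of type I. We use the following part of the Duflo–Moore Plancherel theorem [DM]. The regular representation is a direct integral of multiples of irreducible representations $\pi$, almost all of which carry a positive injective self-adjoint operator $D_\pi$ satisfying
$$\pi(g)D_\pi\pi(g)^{-1}=\Delta(g)^{-1}D_\pi.$$
In this proof we use left Haar measure and the ordinary integrated form $\pi(u)=\int u(g)\pi(g)\,dg$.

Suppose $\Delta\not\equiv1$. Choose an integer $L$ and a function $0\le u\in C_c(\Gamma)$ with $\int u=1$, supported where $1\le\log\Delta\le L$. Fix $0<\varepsilon<1$. By Lemma 2.1(b), there is $a\in C^*(\Gamma)$ with $\|u-a\|<\varepsilon$ and $N=\operatorname{rk}(a)<\infty$.

For $\pi$ as above, let $Q_j$ be the spectral projection of $\log D_\pi$ for $[j,j+1)$, where $j\in\mathbb Z$. Put $S=\pi(u)$. Then $\|S\|\le1$. Since $\pi(g)$ shifts the spectral subspaces of $\log D_\pi$ by $\log\Delta(g)$,
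$$S=\sum_{l=1}^LS_l,\qquad S_l=\sum_jQ_{j+l}SQ_j.$$

For $j$ in one residue class modulo $L$, the operators $SQ_j$ have orthogonal ranges and orthogonal initial spaces. At most $N$ of them have norm greater than $\varepsilon$. Otherwise $S$ would be bounded below by $\varepsilon$ on a subspace of dimension $N+1$, and that subspace contains a nonzero vector of $\ker\pi(a)$. Thus $\|SQ_j\|\le\varepsilon$ for all but at most $NL$ indices $j$.

Each product $S_{l_m}\cdots S_{l_1}$ is a block weighted shift. Each of its blocks is a product of $m$ blocks of $S$ with distinct initial indices, so its norm is at most $\varepsilon^{m-NL}$. Hence
$$\|\pi(u^{*m})\|\le L^m\varepsilon^{m-NL}.$$
This holds for almost all $\pi$, and therefore for the regular representation.

Let $C$ be a compact neighbourhood of the identity containing $\operatorname{supp}u$. Cover $C^2$ by $R$ left translates of $C$, so that $|C^{m+1}|\le R^m|C|$. By Cauchy–Schwarz,
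$$1=\int u^{*(m+1)}\le|C^{m+1}|^{1/2}\,\|u^{*m}*u\|_2\le|C|^{1/2}\,\|u\|_2\,\varepsilon^{-NL}\,(R^{1/2}L\varepsilon)^m.$$
The constants $R$ and $L$ do not depend on $\varepsilon$. Taking $\varepsilon<(R^{1/2}L)^{-1}$ and letting $m\to\infty$ gives a contradiction. ∎

## 7. Proofs of the main theorems

**Proposition 7.1.** *Suppose $C^*(G)$ has bounded trace. Then:*

(a) *$\kappa$ and $b$ are finite everywhere;*

(b) *if $G(x_n)\to H\le G(x)$, then $\operatorname{Ind}_H^{G(x)}1$ contains the trivial representation;*

(c) *$\kappa(x)\le M(\operatorname{Ind}_x1)$ for all $x$.*

*Proof.* (a) Fix $x$ and $0\le\varphi\in C_c(G)$ with $\varphi(x)>0$. For $\psi=\varphi$ and for $\psi=\varphi*\varphi$, the squared norm of $\psi\otimes1$ in $\operatorname{Ind}_H^G1$ is $\int_H\psi^**\psi\,d\nu_H$. This is a continuous, strictly positive function of $H$ on the compact space $p^{-1}(x)$. So there is $\delta>0$ with
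$$\|(\operatorname{Ind}_H^G1)(\varphi)\|\ge\delta\qquad\text{for all }H\in p^{-1}(x).$$
Choose $a\in C^*(G)$ with $\|a-\varphi\|<\delta$ and $\operatorname{rk}(a)<\infty$. Then none of these representations annihilates $a$.

Suppose $([x_n])$ has at least $k$ clusters over $[x]$, and represent them by threads with limit $x$. The representations $\pi_n=\operatorname{Ind}_{x_n}1$ are irreducible by (F1). By the first assertion of Theorem 5.1, $\lim\pi_n$ contains a direct sum of $k$ representations of the form $\operatorname{Ind}_H^G1$ with $H\in p^{-1}(x)$. Hence
$$k\le\operatorname{rank}\pi_\omega(a)\le\operatorname{rk}(a).$$
By Lemma 4.1(a), $\kappa(x)<\infty$. As $x$ was arbitrary, (11) applies and shows that $b$ is finite.

(b) Fix $y\in G^0$. Taking constant base points in the definition of $b$ and using Lemma 2.1(c), we see that the upper multiplicity of $\rho$ for the algebra $C^*(G(y))$ is at most $b(y,\rho)<\infty$. So $C^*(G(y))$ has bounded trace. By Lemma 6.1, every isotropy group is unimodular.

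By continuity of the modular function on $\mathcal S$, the limit group $H$ is unimodular too. It is cocompact in $G(x)$ by Lemma 4.1(b). So $G(x)/H$ carries a finite invariant measure, and the constant functions give the trivial subrepresentation.

(c) Apply (10) with every $\sigma_n$ and $\rho$ trivial. By (b), each cluster over $[x]$ contributes at least $1$. Now use Lemmas 4.1(a) and 2.1(c). ∎

### Proof of Theorem A

Suppose $\kappa$ and $b$ are finite everywhere. By Lemma 4.1(c) and (F2), every irreducible representation is some $\operatorname{Ind}_x\rho$. By (11), $M$ is finite, so $C^*(G)$ has bounded trace. If $\kappa\equiv1$ and $b\equiv1$, then (11) gives $M\equiv1$, so $C^*(G)$ is Fell.

Conversely, suppose $C^*(G)$ has bounded trace. Proposition 7.1 and (11) give the finiteness of $\kappa$ and $b$ and all the stated inequalities. If $C^*(G)$ is Fell, then $M\equiv1$, and these inequalities force $\kappa\equiv1$ and $b\equiv1$. ∎

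### Proof of Theorem B

We begin with two observations.

**(i)** *$G$ is proper modulo isotropy if and only if every sequence of orbits has at most one cluster.*

Any two threads lie in one compact set for almost all $n$, which gives the forward implication. Conversely, suppose properness fails for a compact set $C$. Take compact sets $K_n$ as in the proof of Lemma 4.1(a). There are $y_n,z_n\in C$ in a common orbit such that $K_n$ contains no arrow from $y_n$ to $z_n$. These are inequivalent threads.

**(ii)** Suppose $x\mapsto G(x)$ is continuous. Then $\{\beta^{G(x)}\}$ is a Haar system on $I$, and the irreducible representations of $C^*(I)$ are the pairs $(x,\rho)$ with $\rho\in\widehat{G(x)}$. Consider the limit, in the sense of §2, of a sequence $(x_n,\sigma_n)$ of such representations. It is zero if $(x_n)$ has no limit in $G^0$. If $x_n\to x$, then by (1) it is $(x,\sigma)$, where $(G(x),\sigma)$ is the limit pair.

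Now assume the three conditions in Theorem B. Then $\kappa\equiv1$. By (F2), Theorem 5.1 and (i), any limit of irreducible representations of $C^*(G)$ is zero or has the form $\operatorname{Ind}_x\sigma$, with $(G(x),\sigma)$ a limit pair. By (ii) and Lemma 2.1(d), $\sigma$ is irreducible or zero. By (F1), so is $\operatorname{Ind}_x\sigma$. Hence $C^*(G)$ has continuous trace by Lemma 2.1(d).

Conversely, assume $C^*(G)$ has continuous trace. Apply Theorem 5.1 to $\pi_n=\operatorname{Ind}_{x_n}1$. Every cluster contributes a nonzero summand, so by Lemma 2.1(d) there is at most one cluster. By (i), $G$ is proper modulo isotropy.

If $x_n\to x$ and $G(x_n)\to H$, the same argument shows that $\operatorname{Ind}_H^G1$ is irreducible. By induction in stages, $\operatorname{Ind}_H^{G(x)}1$ is irreducible. It contains the trivial representation by Proposition 7.1(b), so it is one-dimensional, and $H=G(x)$. Since $p$ is proper, this proves that $x\mapsto G(x)$ is continuous.

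Finally, let $(G(x),\sigma)$ be any limit pair. By Theorem 5.1 and Lemma 2.1(d), $\operatorname{Ind}_x\sigma$ is irreducible or zero. By (F2), so is $\sigma$. By (ii) and Lemma 2.1(d), $C^*(I)$ has continuous trace. ∎

### Proof of Theorem C

**1.** The $\sigma_n$ are characters, so in each limit pair $\sigma$ is zero or a character. In the latter case, $\operatorname{Ind}_H^{G(x)}\sigma$ acts by translation on a space of scalar functions on $G(x)$. An eigenfunction for a character $\rho$ is almost everywhere a multiple of $\bar\rho$. Hence $b\equiv1$, and Theorem A applies.

**2.** By observation (ii) and Lemma 2.1(c), $b(x,\rho)$ is the upper multiplicity of $(x,\rho)$ for $C^*(I)$. Apply Theorem A and Lemma 2.1.

**3.** Here $\kappa\equiv1$, so $M(\operatorname{Ind}_x\rho)=b(x,\rho)$ by (11). The isotropy groups are compact. By Frobenius reciprocity, it suffices to show that the nonzero limit pairs at $x$ are exactly the pairs $(H,\tau)$ with $H\in\mathcal L_x$ and $\tau$ irreducible.

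Let $H_n=G(x_n)\to H$. Almost all $H_n$ lie in one compact set, so their Haar probability measures $m_n$ converge weakly to the Haar probability measure $m$ of $H$.

Suppose irreducible representations $\sigma_n$ have limit $\sigma\ne0$. Let $v,w$ be unit vectors for $\sigma$, represented by unit vectors $v_n,w_n$. Extend the coefficient $\langle\sigma(\cdot)v,w\rangle$ to $u\in C_c(G)$. By (2) and compactness,
$$\sup_{h\in H_n}|\langle\sigma_n(h)v_n,w_n\rangle-u(h)|\to0.$$
Schur orthogonality therefore gives
$$\int_H|\langle\sigma(h)v,w\rangle|^2\,dm(h)=\lim\frac1{\dim\sigma_n}.$$
The right side is independent of $v$ and $w$, and taking $v=w$ shows that it is positive. So $\sigma$ has no two nonzero orthogonal invariant subspaces, and is irreducible.

Conversely, let $\tau\in\widehat H$. Choose $f\in C_c(G)$ restricting to the central idempotent of $\tau$ in $C(H)$. With convolutions and norms taken for $\beta^{H_n}$, we have
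$$\big\|f|_{H_n}*f|_{H_n}\big\|_2\Big/\big\|f|_{H_n}\big\|_2\to1.$$
So for almost all $n$ there is an irreducible $\sigma_n$ with $\|\sigma_n(f)\|>1/2$. By (1), the limit $\sigma$ satisfies $\sigma(f)\neq0$. Since $\sigma$ is irreducible, $\sigma\cong\tau$.

**4.** Suppose $C^*(G)$ is Fell. Choose $\varphi\in C_c(G^0)\subset C_c(G)$ equal to $1$ on a neighbourhood $U$ of $x$. Choose $a$ with $\|a-\varphi\|<1$ and $\operatorname{rk}(a)<\infty$. For $y\in U$ and $\tau\in\widehat{G(y)}$, the operator $(\operatorname{Ind}_y\tau)(\varphi)$ is the identity on the range of $P(\{y\})$, which has dimension $\dim\tau$. So $(\operatorname{Ind}_y\tau)(a)$ is injective there, and $\dim\tau\le\operatorname{rk}(a)$. Thus the dimension condition is necessary, as is $\kappa\equiv1$ by Theorem A.

Now assume these two conditions. In any limit pair, $H$ has finite index in $G(x)$ by Lemma 4.1(b), and $\sigma$ is finite-dimensional. By (2), $\sigma$ is simply a pointwise limit of matrix representations. Frobenius reciprocity gives
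$$[\operatorname{Ind}_H^{G(x)}\sigma:\rho]=\dim\operatorname{Hom}_H(\rho|_H,\sigma),$$
and Theorem A finishes the proof. ∎

## 8. An example

Let $a:[0,\infty)\to[0,\infty)$ be continuous, and strictly positive on $(0,\infty)$. Let $\mathbb R$ act on $\mathbb C$ by $t\cdot z=e^{ita(|z|)}z$. The orbits are the origin and the circles centred at it. The isotropy group is $\mathbb R$ at the origin and $(2\pi/a(|z|))\mathbb Z$ elsewhere.

The isotropy is discontinuous and noncompact, so none of the Fell or bounded-trace criteria in §1.1 applies. The algebra $C_0(\mathbb C)\rtimes\mathbb R$ is always CCR and never has continuous trace.

* If $a(0)>0$, the periods are bounded on bounded sets. So $\kappa\equiv1$, and the algebra is Fell by Theorem C(1).
* If $a(0)=0$, the isotropy groups converge to $\{0\}$ as $z\to0$ with $z\ne0$. This subgroup is not cocompact in $\mathbb R$, so $\kappa(0)=\infty$ by Lemma 4.1(b). The algebra does not even have bounded trace.

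The two cases have the same orbit equivalence relation and isomorphic isotropy groups at every point. So, unlike the CCR and GCR properties, the Fell property is not determined by the orbit space and the individual isotropy groups.

## References

* [AD] R. Archbold, K. Deicke, *Bounded trace C\*-algebras and integrable actions*, Math. Z. (2005).
* [AH1] R. Archbold, A. an Huef, *Strength of convergence in non-free transformation groups*, J. Funct. Anal. (2012).
* [AH2] R. Archbold, A. an Huef, *The C\*-algebras of compact transformation groups*, Canad. J. Math. (2015).
* [ASS] R. Archbold, D. Somerset, J. Spielberg, *Upper multiplicity and bounded trace ideals in C\*-algebras*, J. Funct. Anal. (1997).
* [C1] L. O. Clark, *Classifying the type of principal groupoid C\*-algebras*, arXiv (2005); J. Operator Theory (2007).
* [C2] L. O. Clark, *CCR and GCR groupoid C\*-algebras*, Indiana Univ. Math. J. (2007).
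* [CH1] L. O. Clark, A. an Huef, *Principal groupoid C\*-algebras with bounded trace*, Proc. Amer. Math. Soc. (2008).
* [CH2] L. O. Clark, A. an Huef, *The representation theory of C\*-algebras associated to groupoids*, Math. Proc. Cambridge Philos. Soc. (2012).
* [D] J. Dixmier, *C\*-algebras*, North-Holland (1977).
* [DM] M. Duflo, C. C. Moore, *On the regular representation of a nonunimodular locally compact group*, J. Funct. Anal. (1976).
* [E] S. Echterhoff, *On transformation group C\*-algebras with continuous trace*, Trans. Amer. Math. Soc. (1994).
* [HH] R. Hazlewood, A. an Huef, *Strength of convergence in the orbit space of a groupoid*, J. Math. Anal. Appl. (2011).
* [IW] M. Ionescu, D. Williams, *Irreducible representations of groupoid C\*-algebras*, Proc. Amer. Math. Soc. (2009).
* [MRW1] P. Muhly, J. Renault, D. Williams, *Equivalence and isomorphism for groupoid C\*-algebras*, J. Operator Theory (1987).
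* [MRW2] P. Muhly, J. Renault, D. Williams, *Continuous-trace groupoid C\*-algebras. III*, Trans. Amer. Math. Soc. (1996).
* [R] J. Renault, *The ideal structure of groupoid crossed product C\*-algebras*, J. Operator Theory (1991).
* [vW] D. van Wyk, *The orbit spaces of groupoids whose C\*-algebras are GCR*, J. Operator Theory (2018), and its CCR companion, J. Math. Anal. Appl. (2019).
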